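\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathbb I}
\newcommand{\K}{\mathbb K}
\newcommand{\BB}{\mathbb B}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\U}{\mathbf U}
\newcommand{\tU}{\widetilde{\mathbf U}}
\newcommand{\tUi}{\widetilde{\mathbf U}^\imath}
\newcommand{\ff}{\mathbf f}
\newcommand{\bw}{\mathbf w}
\newcommand{\bd}{\mathbf d}
\newcommand{\bs}{\mathbf s}
\newcommand{\cE}{\mathcal E}
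\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fP}{\mathfrak P}
\newcommand{\sK}{\mathsf K}
\newcommand{\sG}{\mathsf G}
\newcommand{\rH}{\mathrm H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Gproj}{Gproj}

\begin{document}

\title[Positive bases beyond type ADE]{Positive bases of quantum groups and $\imath$quantum groups beyond type ADE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B37, 16G20.}
\keywords{positive bases, quantum groups, $\imath$quantum groups, Hall algebras, quiver varieties, parity sheaves}

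\begin{abstract}
Lu and Pan proved that in type ADE the dual canonical basis of a quantum group or $\imath$quantum group is dual to a basis of intersection cohomology sheaves, so that it is both positive and braid invariant. We show that bases with these properties exist without the simply-laced hypothesis. Every quantum group of finite type, and every quasi-split $\imath$quantum group of finite type with no component AIII$_{2r}$, has an integral bar-invariant basis that is permuted by the braid group and has positive structure constants. The Hall basis expands positively in it. In types BCFG this basis is a unitriangular modification of the dual canonical basis. It is dual to equivariant parity sheaves with $p$-adic integer coefficients, where $p$ is the lacing number.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

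Let $\tU$ be a Drinfeld double quantum group of finite type and $\tUi$ a universal quasi-split $\imath$quantum group. The algebra $\tU$ is itself an $\imath$quantum group, of diagonal type. Hall algebra models for them were found by Bridgeland \cite{Br} and Lu--Wang \cite{LW1}. In type ADE, perverse sheaves on quiver varieties give bases with positive structure constants, by Qin \cite{Qin} for $\tU$ and by Lu--Wang \cite{LW3} for $\tUi$. Related constructions are in \cite{SS,FLX}, and a cluster-theoretic one is in \cite{Sh}.

Lu and Pan defined a dual canonical basis by applying Lusztig's lemma to the Hall basis \cite{LP1}. The main theorem of \cite{LP2} identifies it with the geometric basis. Thus for every Dynkin $\imath$quiver there is one basis that is integral, bar-invariant, braid invariant and positive, and in which the Hall basis has positive coefficients.

Outside type ADE, dual canonical bases were constructed algebraically by Berenstein--Greenstein \cite{BG} for $\tU$ and by Chen--Lu--Pan--Ruan--Wang \cite{CLPRW} for $\tUi$. The latter paper also proves braid invariance. These constructions give no positivity, and in \cite[\S1.4]{LP2} positivity is expected only in symmetric types. Indeed, Lusztig's folding \cite{Lu} replaces dimensions of multiplicity spaces by traces of an automorphism, and examples of Yamane and Tsuchioka show that canonical bases of non-symmetric type can have negative structure constants. For the half quantum group, quiver Hecke algebras \cite{KL,Ro} provide a positive substitute in every type. We know of no such substitute for the whole quantum group or for $\imath$quantum groups.

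\subsection{Goal}

We construct this substitute. It has the positivity, orientation independence and braid invariance of the basis in \cite[Theorems B--D]{LP2}, with no simply-laced hypothesis. We also extend to types BCFG the identification of the dual canonical basis with a dual IC basis.

\subsection{Main results}

Let $(\I,\tau)$ be a quasi-split Satake diagram of finite type in which no vertex $i$ is adjacent to $\tau i$. This condition is also imposed in \cite{LP2}, and it excludes only components of type AIII$_{2r}$. The generators $B_i,\K_\alpha$ of $\tUi$, the bar anti-involution and the action $\diamond$ are recalled in \S\ref{sec:QG}.

\begin{mainthm}[Theorems \ref{thm:pos}, \ref{thm:fourier}, \ref{thm:braid}]\label{thm:A}
The algebra $\tUi$ has a $\Q(v^{1/2})$-basis $\BB$ with the following properties.
\begin{enumerate}
\item It consists of bar-invariant elements, contains $1$ and all $B_i$, and is stable under $\K_\alpha\diamond-$ for all $\alpha\in\Z^\I$.
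\item Its structure constants lie in $\N[v^{1/2},v^{-1/2}]$.
\item For every orientation, the Hall basis expands in $\BB$ by a unitriangular matrix with entries in $\N[v,v^{-1}]$.
\item It is permuted by the (rescaled) relative braid group action.
\end{enumerate}
\end{mainthm}

By (3), $\BB$ is a basis of the integral form spanned by the Hall basis. By (2) and (4), every product of root vectors expands positively in $\BB$. In diagonal type the central elements $K_iK_i'$ permute $\BB$ freely, so $\BB$ descends to the Drinfeld--Jimbo quantum group.

\begin{maincor}
For every complex semisimple Lie algebra $\mathfrak g$, the algebras $\tU_v(\mathfrak g)$ and $\U_v(\mathfrak g)$ have bar-invariant bases that contain the generators, are permuted by the braid group, and have structure constants in $\N[v^{1/2},v^{-1/2}]$.
\end{maincor}

To describe $\BB$, write an irreducible diagram as the folding of a Dynkin $\imath$quiver by an automorphism $\sigma$, which is trivial or has prime order $p$. Graded traces of $\sigma$ on stalks turn complexes on the representation varieties of the $\imath$quiver algebra into linear forms on $\tUi$.

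\begin{mainthm}[Theorem \ref{thm:pos}, Proposition \ref{prop:IC}]
The dual canonical basis is dual to the IC sheaves of the $\sigma$-stable strata. The basis $\BB$ is dual to the $\sigma$-equivariant parity sheaves of these strata, with $p$-adic integer coefficients.
\end{mainthm}

If $\sigma=1$, any prime $p$ may be used. One may then also take coefficients in a field of characteristic zero, and $\BB$ becomes the basis of \cite{LP2}. If $\sigma\ne1$, the traces are nonnegative because of the following result on Nakajima--Keller--Scherotzke (NKS) varieties.

\begin{mainthm}[Theorem \ref{thm:fibre}, Lemma \ref{lem:homotopy}]
The integral $p$-adic cohomology of a fibre of an NKS variety over a $\sigma$-stable stratum is concentrated in even degrees and has a basis permuted by $\sigma$.
\end{mainthm}

Parity sheaves are due to Juteau--Mautner--Williamson \cite{JMW}, and Maksimau \cite{Ma} used them for half quantum groups. Combining an automorphism of order $p$ with $p$-adic coefficients is an idea from Smith theory; see Treumann \cite{Tr} and Leslie--Lonergan \cite{LL}. Our decomposition of the diagonal follows Ellingsrud--Str\o mme \cite{ES}, Nakajima \cite{Na} and Cerulli Irelli--Esposito--Franzen--Reineke \cite{CEFR}. Deriving braid invariance from reflection functors and Fourier transforms is the strategy of \cite{LW2,LP1}. Since $\BB$ is not characterized by Lusztig's lemma, we carry out both operations on sheaves.

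\subsection{Perspectives}

In types BCFG the basis $\BB$ differs in general from the dual canonical basis (Example \ref{ex:rank1}), and we claim no positivity for the latter. It would be interesting to find a version of $\BB$ that contains the simple modules of quiver Hecke algebras in characteristic zero. Type AIII$_{2r}$, diagrams that are not quasi-split, and Kac--Moody types are not treated here.

\subsection{Organization}

Sections \ref{sec:QG} and \ref{sec:Hall} realize $\tUi$ by functions on strata. Section \ref{sec:NKS} studies the fibres of NKS varieties. The basis is constructed in \S\ref{sec:parity}, and its symmetries are established in \S\ref{sec:sym}.

\section{Quantum groups and $\imath$quantum groups}\label{sec:QG}

\subsection{Quantum groups}

Let $(-,-)$ be the symmetric form on the root lattice $\Z^\I$, with short roots of square length $2$. Put $v_i=v^{(\alpha_i,\alpha_i)/2}$. The $\Q(v^{1/2})$-algebra $\tU$ is generated by $E_i,F_i$ and commuting invertible elements $K_i,K_i'$. The relations are the quantum Serre relations,
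\[
[E_i,F_j]=\delta_{ij}(v_i^{-1}-v_i)(K_i-K_i'),
\]
and the rule that conjugation by $K_i$ or by $K_i'^{-1}$ multiplies $E_j$ by $v^{(\alpha_i,\alpha_j)}$ and $F_j$ by $v^{-(\alpha_i,\alpha_j)}$. The quotient by the relations $K_iK_i'=1$ is $\U$.

Let $\ff\cong\U^-$ be Lusztig's algebra, with generators $\theta_i$, coproduct $r$ and derivations ${}_kr,r_k$ \cite[\S1.2]{Lu}. For $y\in\U^-$,
\begin{equation}\label{eq:comm}
yE_k-E_ky=(v_k-v_k^{-1})\big(K_k\,{}_kr(y)-r_k(y)K_k'\big).
\end{equation}
Give the graded dual $\ff^*$ the product $(\phi\phi')(x)=v^{-(|\phi|,|\phi'|)/2}(\phi\otimes\phi')(r(x))$. Let $g_i$ be dual to $\theta_i$, and put $(\partial_k\phi)(x)=\phi(\theta_kx)$. Lusztig's form is nondegenerate, so $F_i\mapsto g_i$ identifies $\U^-$ with $\ff^*$. In degree $\bd$ we then have $\partial_k=v^{-(\alpha_k,\bd-\alpha_k)/2}\,{}_kr$.

\subsection{The $\imath$quantum groups}

The subalgebra $\tUi\subset\tU$ is generated by $B_i$ and $\K_i^{\pm1}$, where
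\[
B_i=F_i+E_{\tau i}K_i',\qquad \K_i=v^{(\alpha_i,\alpha_{\tau i})/2}K_iK'_{\tau i}.
\]
Write $\K_\alpha$ for the Laurent monomials in the $\K_i$, and $\tU^{\imath0}$ for their span. The algebra is graded by $\deg B_i=\alpha_i$ and $\deg\K_\alpha=\alpha+\tau\alpha$. The bar map is the anti-involution that fixes $B_i,\K_i$ and inverts $v^{1/2}$. For $a$ of degree $\bw$, put
\begin{equation}\label{eq:diamond}
\K_\alpha\diamond a=v^{(\alpha-\tau\alpha,\bw)/2}\,\K_\alpha a=v^{(\tau\alpha-\alpha,\bw)/2}\,a\K_\alpha .
\end{equation}
For the diagonal diagram $\I\sqcup\I$ the $\imath$quantum group is $\tU$, with $E_i,F_i,K_i,K_i'$ corresponding to $B_i,B_{\tau i},\K_{\tau i},\K_i$ \cite{LW1}.

The next lemma is the star product description of $\tUi$ \cite{KY,CLPRW}. We prove it to fix normalizations.

\begin{lemma}\label{lem:iota}
There is a graded linear injection $\iota:\ff^*\to\tUi$ with $\iota(1)=1$ and $\tUi=\bigoplus_{\alpha\in\Z^\I}\K_\alpha\diamond\iota(\ff^*)$, such that for $\phi$ of degree $\bd$,
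\begin{equation}\label{eq:star}
\iota(\phi)B_i=\iota(\phi g_i)+(v_i-v_i^{-1})\,v^{-(\alpha_i,\bd)/2}\,\K_{\tau i}\diamond\iota(\partial_{\tau i}\phi).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal J$ be the sum of the spaces $E_k\tU$ and $K'_\beta\tU^{\imath0}\U^-$, for $k\in\I$ and $0\ne\beta\in\N^\I$. It meets $\tU^{\imath0}\U^-$ trivially. By \eqref{eq:comm} we have $\mathcal J\tUi\subset\mathcal J$, and for $y\in\U^-$ of weight $-\bd$,
\[
yB_i\equiv yF_i+(v_i-v_i^{-1})\,v^{(\alpha_i,\alpha_{\tau i})/2-(\alpha_i,\bd)}\,\K_{\tau i}\,{}_{\tau i}r(y)\pmod{\mathcal J}.
\]
So reduction modulo $\mathcal J$ gives a $\tU^{\imath0}$-linear map $\psi:\tUi\to\tU^{\imath0}\U^-$. It sends $B_{i_1}\cdots B_{i_n}$ to $F_{i_1}\cdots F_{i_n}$ plus shorter terms. Words giving a basis of $\U^-$ give a $\tU^{\imath0}$-basis of $\tUi$ \cite[Proposition 2.6]{WZ}, so $\psi$ is bijective. Take $\iota=\psi^{-1}|_{\U^-}$.
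\end{proof}

\subsection{Braid group symmetries}

Put $\bs_i=s_i$ if $\tau i=i$, and $\bs_i=s_is_{\tau i}$ otherwise. Write $\doteq$ for equality up to a nonzero scalar in the algebraic closure of $\Q(v)$. By \cite[Theorems B and F]{WZ} there are automorphisms $\mathbf T_i$ of $\tUi$ satisfying the relative braid relations, such that
\begin{equation}\label{eq:WZ}
\mathbf T_i(\K_\alpha)\doteq\K_{\bs_i\alpha},\qquad
\mathbf T_i(B_k)\doteq B_{\tau k}\K_{\tau k}^{-1}\quad(k=i,\tau i),
\end{equation}
and $\mathbf T_i(a)=\Upsilon_iT(a)\Upsilon_i^{-1}$. Here $T$ is a rescaling of Lusztig's $T'_{\bs_i,-1}$, and $\Upsilon_i$ is a series in $E_i,E_{\tau i}$ with constant term $1$. In diagonal type the $\mathbf T_i$ are Lusztig's symmetries.

\begin{lemma}\label{lem:TBj}
Let $j\ne i,\tau i$. If $0\neq\phi\in\ff^*$ has degree $\bs_i\alpha_j$ and is killed by $\partial_i$ and $\partial_{\tau i}$, then $\mathbf T_i(B_j)\doteq\iota(\phi)$.
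\end{lemma}

\begin{proof}
The joint kernel of ${}_ir$ and ${}_{\tau i}r$ is $\U^-\cap T(\U^-)$, by \cite[38.1.6]{Lu} and the PBW theorem. Hence $\phi\doteq T(F_j)$. Modulo $\sum_kE_k\tU$ we have $\mathbf T_i(B_j)\equiv T(F_j)\Upsilon_i^{-1}$. The joint kernel is stable under all $r_k$. So when the factors of $\Upsilon_i^{-1}$ are moved to the left by \eqref{eq:comm}, only terms with $K_k'$ appear. Thus $\psi(\mathbf T_iB_j)=T(F_j)$.
\end{proof}

\section{$\imath$Quiver algebras and $\imath$Hall algebras}\label{sec:Hall}

\subsection{Folding}

Theorem \ref{thm:A} passes to tensor products, so we assume that $(\I,\tau)$ is irreducible. Choose a Dynkin quiver $Q$ with commuting automorphisms $\varrho,\sigma$ as follows.
\begin{itemize}
\item In simply-laced type, $Q$ is a $\tau$-stable orientation of $\I$, $\varrho=\tau$ and $\sigma=1$.
\item In split type $B_n,C_n,F_4,G_2$, the quiver has type $A_{2n-1},D_{n+1},E_6,D_4$, the order of $\sigma$ is $2,2,2,3$ respectively, and $\varrho=1$.
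\item In the corresponding diagonal types, take two copies of this quiver and let $\varrho$ swap them.
\end{itemize}
An \emph{orientation} will mean one preserved by $\varrho$ and $\sigma$. We have $\I=Q_0/\sigma$ and $\Z^\I=(\Z^{Q_0})^\sigma$, and $\varrho$ induces $\tau$. The form $(-,-)$ is the symmetrization of the Euler form
\[
\langle\bw',\bw''\rangle=\bw'\cdot\bw''-\sum_{h\in Q_1}w'_{s(h)}w''_{t(h)}.
\]
Put $\langle\bw',\bw''\rangle_{\rm a}=\langle\bw',\bw''\rangle-\langle\bw'',\bw'\rangle$.

Let $C$ be the group generated by $\sigma$. Let $p=|C|$ if $C\ne1$, and let $p$ be any prime if $C=1$. Varieties are defined over $\Bbbk=\overline{\mathbb F}_\ell$, for a fixed prime $\ell\ne p$.

\subsection{The strata as orbits}

A module $M$ over the $\imath$quiver algebra $\Lambda$ \cite{LW1} is a representation $(M_a,x_h)$ of $Q$ with maps $\eps:M_a\to M_{\varrho a}$ such that $\eps^2=0$ and $\eps x_h=x_{\varrho h}\eps$. Its \emph{rank} $\alpha\in\N^{Q_0}$ records the rank of $\eps$ on each $M_a$. Its \emph{homology} $H=\ker\eps/\operatorname{im}\eps$ is a representation of $Q$. If $H$ has dimension vector $\bd$, then $M$ has dimension vector $\bw=\bd+\alpha+\varrho\alpha$. Let $\sK_\alpha$ be the acyclic module of rank $\alpha$ with $x=0$.

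Let $X_\bw$ be the variety of module structures on $\Bbbk^\bw$, and $E_\bw\subset X_\bw$ the locus $\eps=0$. The group $G_\bw=\prod_a\mathrm{GL}(w_a)$ acts on $X_\bw$. So does the vector group $\cV_\bw=\bigoplus_h\Hom(M_{s(h)},M_{\varrho t(h)})$, by homotopies:
\[
x_h\longmapsto x_h+\eps z_h+z_{\varrho h}\eps\qquad(z\in\cV_\bw).
\]
Put $\widehat G_\bw=G_\bw\ltimes\cV_\bw$. An \emph{orbit} means a $\widehat G_\bw$-orbit. By the next lemma, the orbits are the strata described in \cite[\S5.2]{LP2}.

\begin{lemma}\label{lem:orbits}
The modules of rank $\alpha$ with homology isomorphic to $H$ form one orbit $O(\alpha,H)$. Its stabilizer is an extension of $\Aut(H)\times G_\alpha$ by a connected unipotent group, and
\[
\dim O(\alpha,H)=\bw\cdot\bw-\dim\End H-\varphi(\alpha,\bd),
\]
where $\varphi(\alpha,\bd)=\langle\bd+\varrho\alpha,\varrho\alpha\rangle+\langle\alpha,\bd+\varrho\alpha\rangle$.
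\end{lemma}

\begin{proof}
The rank determines $\eps$ up to conjugacy. Its centralizer $G_\eps$ is an extension of $G_\bd\times G_\alpha$ by a connected unipotent group. For fixed $\eps$, the tuple $x$ ranges over a space $Z_\eps$ of chain maps. The group $\cV_\bw$ translates it by the subspace $B_\eps$ of null-homotopic ones, and $Z_\eps/B_\eps=E_\bd$. This proves the first two assertions.

A null-homotopic map is freely specified by a map from cycles to boundaries and a map from a complement of the cycles to cycles. Its component $M_a\to M_b$ thus has $(d_a+\alpha_{\varrho a})\alpha_{\varrho b}+\alpha_a(d_b+\alpha_{\varrho b})$ parameters, where subscripts denote coordinates. The sum over vertices $a=b$ is $\dim G_\eps-\dim G_\bd$, and the sum over arrows is $\dim B_\eps$. The formula follows.
\end{proof}

From now on $\bw$ is $\sigma$-invariant, so that $\widehat G_\bw\rtimes C$ acts on $X_\bw$. An orbit is \emph{stable} if $\sigma$ preserves it.

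\subsection{$\imath$Hall algebras via functions}

Let $q$ be a power of $\ell$, with Frobenius map $\mathrm{Fr}$. Call a point \emph{rational} if it is fixed by $\sigma\mathrm{Fr}$. Rational points of $E_\bd$ are representations of the $\mathbb F_q$-species of $(Q,\sigma)$; see \cite{DDPW}.

By Ringel \cite{Ri} and Green \cite{Gr}, $\ff_\bd$ is the space of $\Q(v^{1/2})$-valued functions on the stable orbits in $E_\bd$. Here $\theta_i$ takes the value $v_i$ on the simple representation $S_i$ of the species. At $v=\sqrt q$ we have
\begin{equation}\label{eq:RG}
\begin{gathered}
(xy)(H)=v^{\langle|x|,|y|\rangle}\sum_{H''\subset H}x(H/H'')\,y(H''),\\
r(x)(H',H'')=v^{-\langle H',H''\rangle}\operatorname{avg}_\xi x(H_\xi).
\end{gathered}
\end{equation}
The sum runs over rational subrepresentations. The average runs over rational $\xi\in\Ext^1(H',H'')$, with middle term $H_\xi$.

Let $\Fun_\bw$ be the space of $\Q(v^{1/2})$-valued functions on the stable orbits in $X_\bw$. For $x\in\ff_\bd$, let $[\alpha,x]\in\Fun_\bw$ be supported in rank $\alpha$, with value $v^{\varphi(\alpha,\bd)-\bw\cdot\bw}x(H)$ on $O(\alpha,H)$. The pairing
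\begin{equation}\label{eq:pairing}
\big(\K_\beta\diamond\iota(\phi)\big)\big([\alpha,x]\big)=\delta_{\alpha\beta}\,\phi(x)
\end{equation}
identifies $\bigoplus_\bw\Fun_\bw^*$ with the subalgebra of $\tUi$ generated by the $B_i$ and $\K_i$.

Let $\fU_O$ be $v^{\dim O}$ times evaluation at $O$. Then $\fU_{O(\alpha,H)}=\K_\alpha\diamond\fU_{O(0,H)}$. Allowing all $\alpha\in\Z^\I$ gives the \emph{Hall basis} of $\tUi$. Define $\res:\Fun_{\bw'+\bw''}\to\Fun_{\bw'}\otimes\Fun_{\bw''}$ by
\begin{equation}\label{eq:res}
(ab)(f)=v^{\langle\bw',\bw''\rangle_{\rm a}/2}\,(a\otimes b)(\res f).
\end{equation}
Let $D(M',M'')\subset X_{\bw'+\bw''}$ be the affine space of block triangular module structures with submodule $M''$ and quotient $M'$.

\begin{proposition}\label{prop:Hall}
Let $f\in\Fun_{\bw'+\bw''}$. For all large $q$ and rational $M',M''$, the value of $(\res f)(M',M'')$ at $v=\sqrt q$ is the sum of $f$ over the rational points of $D(M',M'')$.
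\end{proposition}

\begin{proof}
By Lang's theorem the sum depends only on the orbits of $M'$ and $M''$. Summation is coassociative, so it defines an associative product by \eqref{eq:res}. It suffices to check \eqref{eq:diamond} and \eqref{eq:star} for this product, since these rules determine all products.

Let $M\in O(\beta,H)\subset X_\bw$, where $H$ has dimension vector $\bd$. The spaces $D(\sK_\alpha,M)$ and $D(M,\sK_\alpha)$ lie in $O(\alpha+\beta,H)$. The off-diagonal blocks can be prescribed freely on the top, respectively the socle, of $\sK_\alpha$. So the dimensions of these spaces are
\[
(\alpha+\varrho\alpha)\cdot\bw-\langle\alpha,\bw\rangle
\quad\text{and}\quad
(\alpha+\varrho\alpha)\cdot\bw-\langle\bw,\varrho\alpha\rangle .
\]
Together with $\varphi(\alpha+\beta,\bd)-\varphi(\alpha,0)-\varphi(\beta,\bd)=\langle\alpha,\bw\rangle+\langle\bw,\varrho\alpha\rangle$, this gives \eqref{eq:diamond}.

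For \eqref{eq:star}, take $\phi(x)=x(H)$, and note that $g_i(x)=v_i^{-1}x(S_i)$. A point of $D(H,S_i)$ consists of a morphism $\eta:H\to S_{\tau i}$, which is the off-diagonal block of $\eps$, and of $\bd\cdot\alpha_i-\langle\bd,\alpha_i\rangle$ free entries of the maps $x_h$. By \eqref{eq:RG}, the points with $\eta=0$ contribute $\iota(\phi g_i)$. The other rational points have rank $\alpha_{\tau i}$ and homology $\ker\eta$. Their contribution, evaluated on $[\alpha_{\tau i},x]$, is
\[
v_i^{-1}\,v^{\langle\bd,\alpha_i\rangle_{\rm a}/2-2\langle\bd,\alpha_i\rangle+\varphi(\alpha_{\tau i},\bd-\alpha_{\tau i})}\sum_{\eta\ne0}x(\ker\eta).
\]
By \eqref{eq:RG} the sum is $(v_i-v_i^{-1})v^{-\langle\alpha_{\tau i},\bd-\alpha_{\tau i}\rangle}\phi(\theta_{\tau i}x)$. The contribution is therefore $(v_i-v_i^{-1})v^{-(\alpha_i,\bd)/2}\phi(\theta_{\tau i}x)$, as required.
\end{proof}

For $\sigma=1$ this is the realization in \cite[\S5.2]{LP2}, and our Hall basis is the rescaled Hall basis used there.

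\section{NKS quiver varieties and their fibres}\label{sec:NKS}

Sheaves and cohomology have coefficients in $A=\Z_p[\zeta_\ell]$, the ring of integers of $\Q_p(\zeta_\ell)$. If $C=1$ we also allow $A=\Q_p(\zeta_\ell)$. Tate twists are omitted.

A \emph{permutation module} is a finite direct sum of copies of $A$ and $A[C]$. This class is closed under duals and tensor products, and under summands by the Krull--Schmidt theorem. Since $A$ is torsion free, $\rH^{\rm odd}(C,V)=0$ for every permutation module $V$. So the class is also closed under extensions.

\subsection{Resolving algebras}

Grade $\Lambda$ by $\deg\eps=1$ and $\deg x_h=0$. Let $\cR$ be a finite-dimensional algebra of finite global dimension, with an idempotent $e$ such that $e\cR e$ is $\Lambda$ or $\Bbbk Q$. Suppose that the grading and the $C$-action on $e\cR e$ extend compatibly to $\cR$. The functor $U\mapsto eU$ has the right adjoint $N(M)=\Hom_{e\cR e}(e\cR,M)$. We call $\cR$ \emph{resolving} if every submodule of every $N(M)$ has projective dimension at most $1$.

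For a resolving algebra, put
\[
\cM_\bw=\{(M,U)\mid M\text{ an $e\cR e$-module structure on }\Bbbk^\bw,\ U\subset N(M),\ eU=M\},
\]
where $U$ is a submodule. The projection $\pi:\cM_\bw\to X_\bw$ is projective. It is equivariant for $G_\bw\rtimes C$ and for the group $\Gm$ that scales $\eps$. Equivalently, $\cM_\bw$ classifies $\cR$-modules $U$ with a graded basis of $eU$, subject to the open condition that $U\to N(eU)$ be injective. It is smooth because $\Ext^2(U,U)=0$. We need two examples.

\emph{Flags.} Let $\cR$-modules be chains $U_1\to\dots\to U_n$ of representations of $Q$, with $eU=U_n$. A chain of injections is filtered by chains $0\to\dots\to0\to L=\dots=L$, which have projective dimension at most $1$. So $\cR$ is resolving. Lusztig's varieties of stable flags \cite[\S9.1]{Lu}, with each step supported on one $\sigma$-orbit, are components of $\cM_\bw$.

\emph{NKS varieties} \cite{KS,Sch,LW3}. We use the following facts from \cite[\S3]{LW1}; see also \cite[\S4]{Br}. Acyclic $\Lambda$-modules have projective dimension at most $1$. The category $\Gproj\Lambda$ of Gorenstein projective modules consists of the modules that are projective over $\Bbbk Q$. Each of them is the sum of a projective $\Lambda$-module and the minimal projective resolution of its homology. In particular it is determined by its rank and homology.

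Choose a graded $C$-equivariant additive generator $\sG=\Lambda\oplus\sG'$ of $\Gproj\Lambda$. Let $\cR=\End(\sG)^{\rm op}$, and let $e$ be the projection to $\Lambda$. Then $N(M)=\Hom(\sG,M)$. A projective cover of $U\subset N(M)$ comes from a map $\sG_0\to M$ with $\sG_0\in\Gproj\Lambda$. The kernel of this map lies in $\Gproj\Lambda$, since $\Bbbk Q$ is hereditary. So $\cR$ is resolving, of global dimension at most $2$.

\subsection{Cohomology of the fibres}

If $H\in E_\bw$ lies in a stable orbit, its stabilizer in $G_\bw\rtimes C$ has component group $C$. Hence $C$ acts on the cohomology of the fibre over $H$.

\begin{theorem}\label{thm:fibre}
Let $\cR$ be resolving, let $\cN$ be $\cM_\bw$ or $\cM_\bw^{\Gm}$, and let $Y$ be the fibre of $\cN$ over $H\in E_\bw$. Then $\rH^*(Y)$ is free and concentrated in even degrees. If the orbit of $H$ is stable, each $\rH^{2n}(Y)$ is a permutation module. Over a sufficiently large finite field $\mathbb F_q$, all Frobenius eigenvalues on $\rH^{2n}(Y)$ equal $q^n$.
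\end{theorem}

\begin{proof}
If the orbit is not stable, forget $\sigma$. Otherwise lift $\sigma$ to an element of the same order fixing $H$; this is possible because indecomposable representations have only scalar endomorphisms.

\emph{Step 1: reduction to a fixed locus.} As $Q$ is Dynkin, there is a $\sigma$-invariant integer function $m$ on indecomposables such that $m(L')>m(L)$ whenever $\Ext^1(L,L')\ne0$. It defines a cocharacter of $\Aut(H)$. Combine it with a very high power of the scaling of $\eps$, and call the resulting one-parameter group $T$. Then $T$ commutes with $\sigma$ and has positive weights on $\Ext^1_{\Bbbk Q}(H,H)$ and on all entries of $\eps$. In particular
\begin{equation}\label{eq:noweight}
\Ext^1_{e\cR e}(H,H)^T=0.
\end{equation}

Let $S\subset E_\bw$ be a $T\times C$-stable affine subspace through $H$ complementary to the tangent space of the orbit. Since $T$ contracts $S$ to $H$, the map $G_\bw\times S\to E_\bw$ is smooth. Hence the locus $\widetilde S\subset\cN$ where $x\in S$ is smooth.

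The fibre $Y$ is the set of points of $\widetilde S$ that have a limit as $t\to\infty$. By \cite{BB}, it is a union of affine bundles over the components of $F=\widetilde S^T$. Ordering these by the weight of $T$ on $\det U$ gives a $C$-stable filtration of $Y$ by closed subsets. So it suffices to prove the theorem for $F$.

\emph{Step 2: the diagonal of $F$.} The group $T$ grades $\cR$ and $N=N(H)$. For either choice of $\cN$, the variety $F$ consists of all graded submodules $U\subset N$ with $eU=H$. Let $U,U'\in F$. By adjunction, $\Ext^1_\cR(U,N)$ embeds in $\Ext^1_{e\cR e}(H,H)$. Since $U$ has projective dimension at most $1$, equation \eqref{eq:noweight} gives
\[
\Ext^{n}_\cR(U,N/U')^T=0\qquad(n>0).
\]

Let $F_{\mathbf v}\subset F$ be the part with graded dimension vector $\mathbf v$. By this vanishing, $F_{\mathbf v}$ is smooth as a quiver Grassmannian, and the spaces $\Hom(U,N/U')^T$ form a vector bundle $\mathcal T$ of rank $\dim F_{\mathbf v}$ on $F_{\mathbf v}\times F_{\mathbf v}$. Its section $U\to N\to N/U'$ has the diagonal as zero scheme. So the class of the diagonal is the top Chern class of $\mathcal T$.

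Let $\mathcal U_c$ be the tautological bundles, indexed by the graded simple $\cR$-modules $c$. A finite projective bimodule resolution of $\cR$ gives
\[
[\mathcal T]=\sum_{c,c'}\chi(c,c')\,[\mathcal U_c^\vee\boxtimes(N/\mathcal U)_{c'}],
\]
where the graded Euler form $\chi$ is $C$-invariant.

Let $P_{\mathbf v}$ be the polynomial ring over $A$ on formal Chern classes of the $\mathcal U_c$. Put $P=\bigoplus_{\mathbf v}P_{\mathbf v}$. The group $C$ permutes the monomials in $P$, and the evaluation map $\kappa:P\to\rH^*(F)$ is $C$-linear. The universal formula for the top Chern class gives a $C$-invariant element $\sum\delta'\otimes\delta''\in P\otimes P$ mapping to the class of the diagonal. Therefore
\[
z\longmapsto\sum\Big(\int_Fz\,\kappa(\delta')\Big)\delta''
\]
is a graded $C$-linear section of $\kappa$. Thus $\rH^*(F)$ is a direct summand of $P$ and is spanned by algebraic classes. All the assertions follow.
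\end{proof}

\subsection{Homotopy invariance}

From now on $\cM_\bw$ is the NKS variety, and $\Pi_\bw=\pi_*A$.

\begin{lemma}\label{lem:homotopy}
The cohomology sheaves of $\Pi_\bw$ are constant on orbits. The pullback of $\Pi_{\bw+\alpha+\varrho\alpha}$ along $M\mapsto M\oplus\sK_\alpha$ is $\Pi_\bw$, equivariantly for $C$ if $\sigma\alpha=\alpha$.
\end{lemma}

\begin{proof}
Let $M\to M'$ be a surjection with acyclic kernel $L$. Since $L$ has finite projective dimension, $\Ext^1(\sG,L)=0$ and every map $\sG\to L$ factors through a projective. So $N(M')=N(M)/N(L)$, and every $U\subset N(M)$ with $eU=M$ contains $N(L)$. Hence $U\mapsto U/N(L)$ is a bijection between the fibres over $M$ and $M'$. For a family of such surjections it is a proper bijective morphism, so the two pullbacks of $\Pi$ agree. This proves the second assertion.

Let $\mathbf P(M)$ be the cone of the standard resolution $\Bbbk Q\otimes\Bbbk Q_1\otimes M\to\Bbbk Q\otimes M$, with tensor products over $\Bbbk^{Q_0}$. It maps onto $M$ with acyclic kernel. An element $z\in\cV_\bw$ changes the resolution map by a homotopy, so $\mathbf P(M)\cong\mathbf P(zM)$ algebraically in $(z,M)$. Thus the pullbacks of $\Pi_\bw$ to $\cV_\bw\times X_\bw$ along the action and the projection agree. Stabilizers are connected, so the first assertion follows.
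\end{proof}

\begin{lemma}\label{lem:component}
For every orbit $O$ there is a canonical component $\cM_O$ of $\cM_\bw$ that maps onto $\overline O$ and is bijective over $O$.
\end{lemma}

\begin{proof}
Let $M\in O(\alpha,H)$, and let $L$ be the kernel of $P=\Lambda\otimes_{\Bbbk^{Q_0}}M\to M$. The smallest submodule $U_M\subset N(M)$ with $eU_M=M$ is $N(P)/N(L)$. Its class in $K_0(\cR)$ determines, and is determined by, the isomorphism class of $L\in\Gproj\Lambda$. The module $L$ has homology $\varrho^*H$ and rank $\operatorname{rk}P-\alpha-\bd$. So the class $[U_M]$ is a complete invariant of the orbit.

The conditions $U=\cR eU$ and $[U]=[U_M]$ therefore define an open subset of $\cM_\bw$ that maps homeomorphically onto $O$. Take its closure. Any point of the closure over $M$ has $U\supset U_M$ and $[U]=[U_M]$, so $U=U_M$.
\end{proof}

Let $\Pi_O$ be the summand of $\Pi_\bw$ given by $\cM_O$.

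\section{Positive bases via parity sheaves}\label{sec:parity}

\subsection{Parity sheaves}

We work in the $\widehat G_\bw\rtimes C$-equivariant bounded constructible derived category of $X_\bw$, which is Krull--Schmidt. As $\cV_\bw$ is a vector group, it is the full subcategory of the $G_\bw\rtimes C$-equivariant category consisting of the complexes whose cohomology sheaves are constant on orbits. An equivariant local system on a stable orbit is an $A[C]$-module. On the union of the $C$-translates of an unstable orbit it is an $A$-module, and there ``permutation'' will mean ``free''. This subsection applies also to $X_{\bw'}\times X_{\bw''}$, by using the quiver $Q\sqcup Q$.

A complex is \emph{$*$-even} (respectively \emph{$!$-even}) if its $*$-restrictions (respectively $!$-restrictions) to orbits have only even cohomology sheaves, and these are permutation modules. It is \emph{even} if it is both. Even complexes are closed under summands and extensions. A \emph{parity complex} is a finite sum of shifts of even complexes.

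By Theorem \ref{thm:fibre}, Lemma \ref{lem:homotopy} and Verdier duality, $\Pi_\bw$ is even. So are the direct images of the constant sheaves on $\cM_\bw^{\Gm}$ and on the varieties of flags.

The \emph{class} $[\cF]\in\Fun_\bw$ of a parity complex is defined by
\[
[\cF](O)=\sum_n\operatorname{tr}\big(\sigma,\mathcal H^n(\cF)|_O\big)\,v^n\ \in\N[v,v^{-1}].
\]
If $C\neq1$, call $\cF$ \emph{negligible} when it is a summand of $\cF\otimes A[C]$. Its stalks on stable orbits are then free over $A[C]$, so $[\cF]=0$. If $C=1$, only $0$ is negligible.

A map $V\to V'$ of permutation modules is \emph{null} if no $C$-linear composite $A\to V\to V'\to A$ is invertible. For $C\ne1$, every composite $A\to A[C]\to A$ is divisible by $p$. So a map is null exactly when its block between the trivial summands vanishes over the residue field. It follows that the tensor product of a null map with any map is null.

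For a stable orbit $i:O\to X_\bw$, let $\gamma_O(\cF):\mathcal H^*(i^!\cF)\to\mathcal H^*(i^*\cF)$ be the natural map. Let $\cE_O$ be the indecomposable summand of $\Pi_O[\dim O]$ that is nonzero on $O$. The next lemma adapts \cite[\S\S2--3]{JMW}.

\begin{lemma}\label{lem:parity}
\begin{enumerate}
\item A parity complex $\cF$ has a shift of $\cE_O$ as a summand if and only if $\gamma_O(\cF)$ is not null.
\item An indecomposable parity complex is negligible or is a shift of some $\cE_O$.
\item $[\cE_{O'}\boxtimes\cE_{O''}]=[\cE_{O'\times O''}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:orbits}, the reductive quotient of a stabilizer in $\widehat G_\bw$ is a product of general linear groups. For a stable orbit, $C$ permutes their Chern classes. By the Hochschild--Serre spectral sequence, a permutation local system on an orbit has no odd equivariant cohomology.

This has two consequences. First, an even complex on an orbit is the sum of its shifted cohomology sheaves. Second, by induction on orbits, there are no morphisms of odd degree from a $*$-even complex to a $!$-even complex. Hence \emph{every morphism between the restrictions of two even complexes to an invariant open set extends to $X_\bw$}.

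(1) The ``only if'' part is clear. Conversely, we may assume that $\cF$ is even. If $\gamma_O(\cF)$ is not null, there are maps $A[-n]\to i^!\cF$ and $i^*\cF\to A[-n]$ with invertible composite. On the complement of $\overline O\setminus O$ they give maps between $\cF$ and a shift of $\cE_O$. Extend these. The resulting endomorphism of $\cE_O$ is invertible on $O$, hence invertible, because $\End(\cE_O)$ is local.

(2) Let $\cF$ be indecomposable, and restrict it to a $\widehat G_\bw\rtimes C$-orbit that is open in its support. If this is a stable orbit and a shift of $A$ occurs as a summand, apply (1). Otherwise the identity of the restriction factors through the restriction of $\cF\otimes A[C]$. Extending both maps as before shows that $\cF$ is negligible.

(3) On a stable orbit other than $O'\times O''$, the map $\gamma$ for the external product is a tensor product with a null factor, by (1). So by (1) and (2), the left side is a multiple of the right side. They agree on $O'\times O''$.
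\end{proof}

Thus the $[\cE_O]$ form a basis of $\Fun_\bw$, in which every parity complex has coefficients in $\N[v,v^{-1}]$. Each $\cE_O$ is self-dual. So Verdier duality induces the antilinear involution of $\Fun_\bw$ that fixes all $[\cE_O]$.

Let $\fP_O\in\Fun_\bw^*\subset\tUi$ be the dual basis. By definition,
\begin{equation}\label{eq:transition}
\fU_O=\sum_{O'}v^{\dim O}[\cE_{O'}](O)\,\fP_{O'} .
\end{equation}
This expansion is unitriangular for the closure order, with coefficients in $\N[v,v^{-1}]$. In particular $\fU_O=\fP_O$ if $O$ is open, so $B_i$ and $\K_\alpha$ ($\alpha\in\N^\I$) are among the $\fP_O$.

\subsection{Restriction}

Let $\bw=\bw'+\bw''$. Let $X^+\subset X_\bw$ consist of the modules in which $\Bbbk^{\bw''}$ is a submodule. The functor $\Res$ is $*$-restriction to $X^+$ followed by $!$-pushforward to $X_{\bw'}\times X_{\bw''}$.

\begin{proposition}\label{prop:Res}
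The complex $\Res\cE_O$ is a parity complex, and $[\Res\cE_O]=\res[\cE_O]$. Each $\fP_O$ is bar-invariant.
\end{proposition}

\begin{proof}
Scale $\Bbbk^{\bw''}$ by a one-parameter subgroup of $G_\bw$. Its fixed locus in $\cM_\bw$ is $\cM_{\bw'}\times\cM_{\bw''}$. The preimage $\pi^{-1}(X^+)$ is the union of the attracting affine bundles, and it is filtered equivariantly by $\dim(U\cap N(M''))$.

For a fixed component $\cN\subset\cM_O$, let $d_+$ and $d_-$ be the ranks of its attracting and repelling bundles. Then $\Res\Pi_O$ is an iterated extension of the complexes $\pi_*A_\cN[-2d_+]$, grouped into $C$-orbits. So it is even, and
\begin{equation}\label{eq:BB}
v^{-\dim O}[\Res\Pi_O]=\sum_{\sigma\cN=\cN}v^{d_+-d_-}\cdot v^{-\dim\cN}[\pi_*A_\cN].
\end{equation}

By Theorem \ref{thm:fibre} and the trace formula, the classes $[\Pi_O]$ and $[\pi_*A_\cN]$ count rational points of fibres at $v=\sqrt q$, for infinitely many $q$. Hence $[\Res\Pi_O](M',M'')$ counts the rational points of $\cM_O$ over $D(M',M'')$. Proposition \ref{prop:Hall} now gives $[\Res\Pi_O]=\res[\Pi_O]$. Since $\Res$ preserves negligible objects, the same identity for $\cE_O$ follows by induction on the closure order.

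Exchanging $\bw'$ and $\bw''$ exchanges $d_+$ and $d_-$ in \eqref{eq:BB}, and changes the sign of the exponent in \eqref{eq:res}. The classes $v^{-\dim O}[\Pi_O]$ and $v^{-\dim\cN}[\pi_*A_\cN]$ are self-dual, and the former span $\Fun_\bw$. So the antilinear map fixing all $\fP_O$ is an anti-automorphism. It fixes the generators, so it is the bar map.
\end{proof}

\subsection{Transversal maps}

Let $X'$ be a representation variety for a possibly different orientation, with groups $G'\subset\widehat G'$. Let $f:X_\bw\to X'$ be equivariant along a homomorphism $G_\bw\rtimes C\to G'\rtimes C$ over $C$. Call $f$ \emph{transversal} if:
\begin{itemize}
\item the preimage of every orbit is empty or a single orbit;
\item there is a smooth variety $T$ with a map to $\widehat G'$ such that $T\times X_\bw\to X'$, $(t,M)\mapsto t\cdot f(M)$, is smooth.
\end{itemize}
Write $fO$ for the orbit containing $f(O)$.

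\begin{lemma}\label{lem:transversal}
If $f$ is transversal, the linear map $\fU_O\mapsto\fU_{fO}$ sends $\fP_O$ to $\fP_{fO}$.
\end{lemma}

\begin{proof}
By smoothness, $c=\dim fO-\dim O$ is independent of $O$. By smooth base change, $f^*$ commutes with $!$-restriction of equivariant complexes to orbits. So it preserves parity complexes and the maps $\gamma$. By Lemma \ref{lem:parity}, $[f^*\cE_{O'}]$ equals $v^{-c}[\cE_O]$ if $O'=fO$, and vanishes if $O'$ misses the image of $f$. Now take the transpose.
\end{proof}

\begin{lemma}\label{lem:shift}
For $\alpha\in\N^\I$, the map $M\mapsto M\oplus\sK_\alpha$ is transversal. Hence $\fP_{O(\alpha,H)}=\K_\alpha\diamond\fP_{O(0,H)}$.
\end{lemma}

\begin{proof}
The condition on orbits is clear. For $M\in X'$, consider graded linear maps $a:\sK_\alpha\to M$ and $b:M\to\sK_\alpha$ commuting with $\eps$. They form a vector bundle over $X'$, because $\sK_\alpha$ is contractible. The open locus where $ba$ is invertible is $Y\times\Aut(\sK_\alpha)$, where $Y$ is the locus $ba=1$. So $Y$ is smooth over $X'$.

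Let $Y_0\subset X'$ be the locus where $\eps$ is block diagonal with second block that of $\sK_\alpha$. Then $G'\times Y_0\to Y$ is a principal $G_\bw$-bundle. Moreover $Y_0$ is a vector bundle over $X_\bw$. Its fibre consists of the blocks of $x$ with source or target in $\sK_\alpha$, and these are all null-homotopic. So if $\cV_0$ is the space of the corresponding blocks of homotopies, then $\cV_0\times X_\bw\to Y_0$ is a surjection of vector bundles. Take $T=G'\times\cV_0$.
\end{proof}

\subsection{The positive basis}

\begin{theorem}\label{thm:pos}
The set $\BB=\{\K_\alpha\diamond\fP_{O(0,H)}\mid\alpha\in\Z^\I,\ \sigma^*H\cong H\}$ is a basis of $\tUi$. It satisfies parts {\rm(1)} and {\rm(2)} of Theorem \ref{thm:A}, and part {\rm(3)} for the orientation $Q$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:shift} and \eqref{eq:transition}, $\BB$ is a basis and (3) holds. Part (1) follows from Proposition \ref{prop:Res} and \eqref{eq:diamond}. By Proposition \ref{prop:Res} and Lemma \ref{lem:parity},
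\[
\res[\cE_O]\in\sum_{O',O''}\N[v,v^{-1}]\,[\cE_{O'}]\otimes[\cE_{O''}].
\]
By \eqref{eq:res}, this proves (2) for the elements $\fP_O$. The action $\diamond$ changes structure constants only by powers of $v^{1/2}$.
\end{proof}

\subsection{Comparison with the dual canonical basis}

By \eqref{eq:transition}, the bar map is unitriangular over $\Z[v,v^{-1}]$ in the Hall basis. As in \cite{LP1,CLPRW}, Lusztig's lemma gives the \emph{dual canonical basis}: the unique bar-invariant elements $\mathfrak L_O\in\fU_O+\sum_{O'} v^{-1}\Z[v^{-1}]\fU_{O'}$. It differs from $\{\fP_O\}$ by a unitriangular matrix.

Let $\cL_O$ be the IC sheaf of $O$ with coefficients in $\overline\Q_p$. If $O$ is stable, let $\sigma$ act trivially on $\cL_O|_O$, and define $[\cL_O]$ by the same trace formula as before.

\begin{proposition}\label{prop:IC}
The basis $\{\mathfrak L_O\}$ is dual to $\{[\cL_O]\}$. If $\sigma=1$ and $A$ is a field, then $\fP_O=\mathfrak L_O$.
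\end{proposition}

\begin{proof}
By the decomposition theorem \cite{BBD}, $\Pi_O[\dim O]\otimes\overline\Q_p=\bigoplus_{O',n}\cL_{O'}[n]\otimes V_{O',n}$. Unstable orbits contribute nothing to traces. For stable $O'$, the relative hard Lefschetz theorem for the invariant class $c_1(\mathcal U^\vee)$ gives $V_{O',n}\cong V_{O',-n}$ as $C$-modules. By induction, $[\cL_O]$ is fixed by the involution of $\Fun_\bw$. The support condition gives $v^{\dim O'}[\cL_O](O')\in v^{-1}\overline\Q_p[v^{-1}]$ for $O'\ne O$. These two properties characterize the basis dual to $\{\mathfrak L_O\}$. The decomposition also shows that $\cE_O=\cL_O$ when $A$ is a field.
\end{proof}

\begin{example}\label{ex:rank1}
In split type let $\alpha_i$ be short, and take $\bw=p\alpha_i$. Then $X_\bw$ is the variety of $p\times p$ matrices with square zero. For the orbit $O$ of rank one, $\cM_O=T^*\mathbb P^{p-1}$. At the origin, the only nonzero component of $\gamma(\Pi_O)$ is the self-intersection number $\pm p$ of the zero section. So $\gamma$ is null over $\Z_p[\zeta_\ell]$, and $[\cE_O]=[\cL_O]+[\cL_{\{0\}}]$. For $p=2$, the basis $\BB$ thus contains $B_i^2-2\K_i$, whereas the dual canonical basis contains $B_i^2-\K_i$.
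\end{example}

\section{Fourier transforms and reflection functors}\label{sec:sym}

\subsection{Change of orientation}

Let $Q'$ be another orientation. We use the Fourier--Deligne transform $\Phi$ along the reversed arrows, with the usual shift by the rank \cite{La}. It is an equivalence that commutes with base change and with $-\otimes A[C]$. It commutes with duality up to inverting the additive character.

\begin{lemma}\label{lem:fourierE}
The transform $\Phi$ sends parity complexes on $E_\bd$ to parity complexes on $E'_\bd$, shifting parity by the rank. It preserves their classes in $\ff_\bd$.
\end{lemma}

\begin{proof}
By \eqref{eq:RG} and point counting, the self-dual direct image from the variety of flags of type $(i_1,\dots,i_n)\in\I^n$ has class $[0,\theta_{i_1}\cdots\theta_{i_n}]$. These classes span, so each $\cE_{O(0,H)}$ occurs, up to shift, in such a direct image.

The variety of flags is a subbundle of a trivial bundle over a flag manifold, and its annihilator is the corresponding variety for $Q'$. So $\Phi$ matches the two direct images \cite[10.2.2]{Lu}, equivariantly for $C$. By Lemma \ref{lem:parity}(2), it remains to treat a negligible parity complex. Its transform is a parity complex after forgetting $C$, by the case $C=1$. The transform is also negligible, so its stalks and costalks on stable orbits are free over $A[C]$.
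\end{proof}

\begin{theorem}\label{thm:fourier}
The basis $\BB$ does not depend on the orientation.
\end{theorem}

\begin{proof}
First, $\Pi_\bd|_{E_\bd}$ is even. Indeed, $\pi^{-1}(E_\bd)$ is the union of the repelling affine bundles for the scaling of $\eps$. So $\Pi_\bd|_{E_\bd}$ is an iterated extension of even shifts of summands of the direct image from $\cM_\bd^{\Gm}$.

Let $\cF$ be a summand of $\Pi_\bw$, and let $\cF_\alpha$ be its pullback to $E_\bd$ along $H\mapsto H\oplus\sK_\alpha$. It is even by Lemma \ref{lem:homotopy}. Extend $\cF$ by zero to the variety of all pairs $(x,\eps)$ with $\eps^2=0$, and apply $\Phi$. Over a fixed $\eps$ of rank $\alpha$, the complex $\cF$ is $j_!\kappa^*\cF_\alpha$, where $j$ is the inclusion of $Z_\eps$ and $\kappa:Z_\eps\to Z_\eps/B_\eps=E_\bd$.

On the reversed arrows, the annihilator of $B_\eps$ for the trace pairing consists of the maps that anticommute with $\eps$. To correct this sign, multiply $\eps|_{M_a}$ by $c_a=\pm1$, where $c_ac_b=-1$ on an edge exactly when the edge is reversed. The signs can be chosen invariant under $\varrho$ and $\sigma$, since each component of $Q$ is a tree with a vertex fixed by its stabilizer. After this change, the annihilators of $B_\eps$ and $Z_\eps$ are $Z'_\eps$ and $B'_\eps$, and the induced pairing on homology is the trace pairing. Therefore
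\[
\Phi\big(j_!\kappa^*\cF_\alpha[\dim B_\eps]\big)\cong j'_!\kappa'^*(\Phi\cF_\alpha)[\dim B'_\eps].
\]

By Lemma \ref{lem:fourierE}, $\Phi\cF$ is supported on $X'_\bw$, has constant cohomology sheaves on orbits, and is $*$-even up to a global shift. By duality it is a parity complex. The normalization of $[\alpha,x]$ depends on the orientation only through the factor $v^{-\dim B_\eps}$. So the displayed formula shows that $[\Phi\cF]$ and $[\cF]$ are the same linear form under \eqref{eq:pairing}.

In particular $\Phi\cE_O$ is an indecomposable parity complex with nonzero class, so it is $\cE_{O'}[n]$ for some $O'$ and $n$. Its class is bar-invariant, so $n=0$. The two orientations thus give the same linear forms, and hence the same dual basis.
\end{proof}

\subsection{Braid group invariance}

Fix $i\in\I$, and let $J\subset Q_0$ be the set of vertices over $i$ and $\tau i$. Choose $Q$ so that $J$ consists of sinks, and obtain $Q'$ by reversing the arrows into $J$.

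For $a\in J$, put $M_a^{\rm in}=\bigoplus_{t(h)=a}M_{s(h)}$, with its map $x:M_a^{\rm in}\to M_a$. Define a module $f(M)$ for $Q'$ by replacing each $M_a$, $a\in J$, with a cone:
\[
f(M)_a=M_{\varrho a}\oplus M_a^{\rm in},\qquad \eps(m,n)=(xn-\eps m,\ \eps n).
\]
The reversed arrows act by the projection $f(M)_a\to M_a^{\rm in}$. Put $u_a=\dim M_a$, $u^\varrho_a=u_{\varrho a}$ and $n_a=\dim M_a^{\rm in}$. We regard $u,u^\varrho,n$ as vectors supported on $J$.

\begin{lemma}\label{lem:reflection}
The map $f$ is transversal. The formula $\mathbf R_i(\fU_O)=\K_{-u}\diamond\fU_{fO}$ extends to an algebra automorphism of $\tUi$.
\end{lemma}

\begin{proof}
The image of $f$ is exactly the locus where the reversed arrows are the standard projections. The group $T=\prod_{a\in J}\mathrm{GL}(f(M)_a)$ maps smoothly onto the open set of surjections. By base change $T\times X_\bw\to X'$ is smooth, and $f$ has codimension $(u^\varrho+n)\cdot n$.

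Write $H=H_0\oplus H_1$, where $H_1$ is supported on $J$ and $H_0$ has no summand supported on $J$. The long exact sequence of the cone shows that $f$ sends $O(\alpha,H)$ into $O(\alpha',H')$. Here $H'$ is the sum of $\varrho^*H_1$ and the BGP reflection of $H_0$. The vector $\alpha'$ agrees with $\alpha$ off $J$, and
\begin{equation}\label{eq:rank}
\alpha'_a=\alpha_{\varrho a}+\sum_{t(h)=a}\alpha_{s(h)}+\dim(H_0)_a\qquad(a\in J).
\end{equation}
The map $(\alpha,H)\mapsto(\alpha',H')$ is injective, so $f$ is transversal.

Next we check multiplicativity. Conjugation by a unipotent block matrix removes the off-diagonal blocks of the reversed arrows. This identifies $D(fM',fM'')$ with the product of $f(D(M',M''))$ and an affine space of dimension $(u'^\varrho+n')\cdot n''$, compatibly with orbits. Put $\{y,z\}=y'\cdot z''-y''\cdot z'$. By Proposition \ref{prop:Hall}, the map $f_*:\fU_O\mapsto\fU_{fO}$ satisfies $f_*(b')f_*(b'')=v^cf_*(b'b'')$, where
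\[
c=\{u^\varrho,n\}-\tfrac12\{u^\varrho,n\}-\tfrac12\{u,n\}=\tfrac12\{u^\varrho-u,n\}.
\]
The first term comes from the affine space and the codimensions. The other two come from the twists in \eqref{eq:res} for $Q'$ and $Q$.

The symmetric form pairs the dimension vector of $f(M)$ with the vertex $a\in J$ to give $2u^\varrho_a+n_a$. So by \eqref{eq:diamond}, the factors $\K_{-u}\diamond-$ contribute the further exponent
\[
\tfrac12\{u-u^\varrho,\,2u^\varrho+n\}=\tfrac12\{u-u^\varrho,n\}=-c.
\]
Thus $\mathbf R_i$ is multiplicative. By \eqref{eq:rank}, $\mathbf R_i(\K_\alpha)=\K_{\bs_i\alpha}$, so it extends to $\tUi$. Since $H\mapsto H'$ is a bijection, $\mathbf R_i$ maps the Hall basis for $Q$ bijectively onto that for $Q'$.
\end{proof}

\begin{theorem}\label{thm:braid}
The automorphisms $\mathbf R_i^{-1}$ permute $\BB$ and satisfy the relative braid relations. On each generator, $\mathbf R_i^{-1}$ agrees with $\mathbf T_i$ up to a nonzero scalar.
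\end{theorem}

\begin{proof}
By Lemmas \ref{lem:transversal} and \ref{lem:reflection}, $\mathbf R_i$ carries the basis $\BB$ for $Q$ onto the basis $\BB$ for $Q'$. These coincide by Theorem \ref{thm:fourier}.

We have $\mathbf R_i(\K_\alpha)=\K_{\bs_i\alpha}$ and $\mathbf R_i(B_k)=\K_k^{-1}\diamond B_{\tau k}$ for $k=i,\tau i$. So $\mathbf R_i^{-1}$ satisfies \eqref{eq:WZ}. For $j\ne i,\tau i$, let $H$ agree with $S_j$ off $J$, with $x:H_a^{\rm in}\to H_a$ bijective for $a\in J$. Then $H$ has dimension vector $\bs_i\alpha_j$, and $\mathbf R_i(\fU_{O(0,H)})=B_j$ by \eqref{eq:rank}. Neither $S_i$ nor $S_{\tau i}$ is a quotient of $H$, so $\partial_i$ and $\partial_{\tau i}$ kill evaluation at $H$. Lemma \ref{lem:TBj} gives $\mathbf R_i^{-1}(B_j)\doteq\mathbf T_i(B_j)$.

Hence $\mathbf R_i\mathbf T_i$ multiplies each generator by a scalar. In split rank one there are no braid relations to check. In all other cases, the scalar on $\K_k$ is the product of those on $B_k$ and $B_{\tau k}$. This is forced by $[B_k,B_{\tau k}]\doteq\K_k-\K_{\tau k}$ if $\tau k\ne k$. If $\tau k=k$, it is forced by the nonzero term linear in $\K_k$ in the $\imath$Serre relation with a neighbour of $k$.

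So $\mathbf R_i\mathbf T_i$ is given by a character of the grading. Such automorphisms are normalized by the $\mathbf R_j$, and the only one that permutes $\BB$ is the identity. The braid relations for the $\mathbf T_i$ therefore imply those for the $\mathbf R_i^{-1}$.
\end{proof}

Theorems \ref{thm:pos}, \ref{thm:fourier} and \ref{thm:braid} together prove Theorem \ref{thm:A}.

\end{document}
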